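\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Gamma sums as mixtures of exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Chasapis--Singh--Tkocz bounds on the maximum
of the density of a weighted sum of independent gamma random variables.
It needs no Fourier analysis and no case distinctions on the weights, and
it determines the maximum up to universal constants for every shape
parameter, including the range they left open. We also derive their
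Schur-concavity theorem, under a weaker hypothesis, from a single
integration by parts formula.
\end{abstract}

\maketitle

\begin{footnotesize}
\noindent {\em 2020 Mathematics Subject Classification.} Primary 60E15;
Secondary 94A17.

\noindent {\em Key words.} Gamma distribution, weighted sums, maximum of
density, log-concavity, Schur-concavity.
\end{footnotesize}

\section{Introduction}

Let $X_1, \dots, X_n$ be independent gamma random variables of a common
shape $\gamma$, and let $S = \sum_{j=1}^n \sqrt{a_j}X_j$. How high can the
density of $S$ be? When $\gamma \geq 1$, the sum is log-concave and its
variance settles the matter. When $\gamma < 1$, each summand has an
unbounded density, and the answer depends on how much of the variance is
carried by the few largest weights.

For $\gamma = 1/2$, the case of Gaussian quadratic forms, an upper bound was
found by G\"otze, Naumov, Spokoiny and Ulyanov \cite{GNSU}. Bobkov, Naumov
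and Ulyanov \cite{BNU} reproved it and showed that its order is exact; see
\cite[Section 7.1]{Zh} for recent refinements. Chasapis, Singh and Tkocz
\cite{CST} carried the method of \cite{BNU} over to all $\gamma \geq 1/2$
and asked what happens for $\gamma < 1/2$. Their proof combines Fourier
inversion, an extremal problem for characteristic functions and estimates of
multiple convolution integrals. It treats four cases for the upper bound and
two for the lower bound.

Our main aim is to replace all of this with one observation. If consecutive
summands are grouped into blocks of total shape $1$, then each block is an
exponential random variable times an independent weight. Thus $S$ is
\emph{conditionally} log-concave, and the variance settles the matter once
more. A matching lower bound comes from testing the density against
$e^{-t|x-c|}$. The argument is the same for all $\gamma < 1$, so it also
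answers the question from \cite{CST}.

Writing a gamma convolution as a gamma variable times a Dirichlet mean is
classical (see the survey \cite{JRY}), and conditioning on mixing variables
is a familiar device for Gaussian mixtures \cite{ENT}. The split into large
and small weights in our lower bound comes from \cite{BNU}. What appears to
be new is the blockwise use of the representation, together with the
resulting formula for the maximum.

The other main result of \cite{CST} is a Schur-concavity theorem, which
implies the entropy inequality of Bartczak, Nayar and Zwara \cite{BNZ}. Its
original proof is already short, so the gain here is modest: we avoid
Laplace transforms and assume less about the test function.

Section 2 contains the statements and Section 3 the proofs. No result of
\cite{BNU} or \cite{CST} is used.

\section{Results}

We write $\Gamma(\gamma)$ for the law with density
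$x^{\gamma-1}e^{-x}/\Gamma(\gamma)$ on $(0,\infty)$. Its mean and variance
equal $\gamma$, and its Laplace transform is $(1+t)^{-\gamma}$. From now on,
$X_1, \dots, X_n$ are independent with this law. If $X$ has density $f$, we
put $M(X) = \|f\|_\infty$, so that $-\log M(X)$ is the R\'enyi entropy of
order $\infty$.

\subsection{Maximum density}

Let $a_1 \geq \dots \geq a_n > 0$ and $S = \sum_{j=1}^n \sqrt{a_j}X_j$. The
following is Theorem 6 of \cite{CST} (we use the arXiv numbering), with
universal constants in place of $c_\gamma = 0.003\gamma$ and an unspecified
$C_\gamma$.

\begin{theorem}\label{thm:CST}
Suppose that $\sum a_j = 1$. If $\gamma \geq 1$, then
\begin{equation}\label{eq:large}
\frac{1}{\sqrt{12\gamma}} \leq M(S) \leq \frac{1}{\sqrt{\gamma}}.
\end{equation}
If $\frac12 \leq \gamma < 1$, then
\begin{equation}\label{eq:small}
\frac18 (1-a_1)^{\frac{\gamma-1}{2}} \leq M(S)
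\leq 4(1-a_1)^{\frac{\gamma-1}{2}}.
\end{equation}
The left inequality in \eqref{eq:small} is valid for all $0 < \gamma < 1$.
\end{theorem}

It costs nothing to prove more. For an integer $0 \leq k < n$, split the sum
as $S = U+V$, where
\[
U = \sum_{j \leq k}\sqrt{a_j}X_j, \qquad
V = \sum_{j > k}\sqrt{a_j}X_j, \qquad
\sigma^2 = \Var(V) = \gamma\sum_{j>k}a_j,
\]
and set
\[
P_k = \frac{1}{\sigma}\,\E e^{-U/\sigma}
= \sigma^{k\gamma-1}\prod_{j \leq k}\big(\sigma+\sqrt{a_j}\big)^{-\gamma}.
\]

\begin{theorem}\label{thm:main}
Let $0 < \gamma < 1$ and let $k$ be the integer with
$k\gamma < 1 \leq (k+1)\gamma$. If $n \leq k$, then $M(S) = \infty$.
If $n > k$, then
\begin{equation}\label{eq:main}
\frac{1}{2e}P_k \leq M(S) \leq (1+\sqrt2)P_k.
\end{equation}
The left inequality remains true with any other integer $0 \leq k < n$.
\end{theorem}

\begin{remark}
This answers the question in \cite[Remark 7]{CST}, where matching bounds for
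$\gamma < 1/2$ were available only for one value of $n$. It also contains
the general upper bound \cite[Theorem 16]{CST}, since
$P_k \leq \sigma^{k\gamma-1}(a_1\cdots a_k)^{-\gamma/2}$. We have not
optimised the constants; at $\gamma = 1/2$, the upper constant of
\cite{BNU} is smaller than ours.
\end{remark}

\subsection{Schur-concavity}

In the next statement the weights need not be ordered.

\begin{theorem}\label{thm:Schur}
Let $\gamma, c > 0$, and let $\Phi \in C^2(0,\infty)$ have a nonnegative,
nonincreasing second derivative. Then
\[
\Psi(a) = \E\Phi\Big(c+\sum_{j=1}^n\sqrt{a_j}(X_j-\gamma)\Big)
\]
is Schur-concave on
$\Delta = \{a \in [0,\infty)^n : \sum a_j < c^2/(\gamma^2n)\}$.
\end{theorem}

Completely monotone functions satisfy $\Phi'' \geq 0 \geq \Phi'''$, so this
includes \cite[Theorem 1]{CST}. It also applies directly to $\Phi = -\log$,
the function needed for the entropy inequality.

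\section{Proofs}

Besides the Schur--Ostrowski criterion, we take two textbook facts for
granted.
\begin{itemize}
\item[(A)] A sum of independent random variables with log-concave densities
has a log-concave density \cite{Ib}.
\item[(B)] If $Y_1, \dots, Y_m$ are independent and
$Y_j \sim \Gamma(\gamma_j)$, then $T = \sum Y_j$ has the law
$\Gamma(\sum\gamma_j)$ and is independent of $(Y_1/T, \dots, Y_m/T)$.
\end{itemize}

\subsection{Maximum density and variance}

The two inequalities below are well known: the first is due to Moriguti
\cite{Mo}, the second to Fradelizi \cite{Fr} and Bobkov and Chistyakov
\cite{BCh}. To keep the argument complete we include a proof, a variant of
the usual comparison of quantile functions (cf.\ \cite{BCh}).

\begin{lemma}\label{lm:var}
If $X$ has a density $f$ and finite variance, then
$M(X)^2\Var(X) \geq \frac1{12}$. If $f$ is log-concave, then
$M(X)^2\Var(X) \leq 1$.
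\end{lemma}

\begin{proof}
Since $2\Var(u(X)) = \E(u(X)-u(X'))^2$ for an independent copy $X'$, a
function $u$ with larger absolute increments gives a larger variance. Let
$F$ be the distribution function of $X$. It is $M(X)$-Lipschitz and $F(X)$
is uniform on $(0,1)$, so $\frac1{12} \leq M(X)^2\Var(X)$.

Now let $f$ be log-concave, and work on the interior $J$ of its support.
The ratio $F(x)/f(x) = \int_0^\infty f(x-s)/f(x)\,\dd s$ is nondecreasing,
because the integrand is. Likewise, $(1-F)/f$ is nonincreasing. Fix
$y \in J$, and put $p = F(y)$ and $u = p\log F-(1-p)\log(1-F)$. Then
\[
u'(x) = p\,\frac{f(x)}{F(x)}+(1-p)\frac{f(x)}{1-F(x)} \geq f(y),
\qquad x \in J,
\]
as the first term is at least $f(y)$ for $x \leq y$, and the second is for
$x \geq y$. Both $-\log F(X)$ and $-\log(1-F(X))$ are standard exponential,
so the triangle inequality in $L^2$ gives
\[
f(y)\sqrt{\Var(X)} \leq \sqrt{\Var(u(X))} \leq p+(1-p) = 1. \qedhere
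\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[The lower bound]
Let $0 \leq k \leq n$ be arbitrary and $t > 0$. We use
$\int_\R e^{-t|x|}\dd x = 2/t$, then $|S-\E V| \leq U+|V-\E V|$ with
independence, and finally Jensen's inequality with
$\E|V-\E V| \leq \sigma$:
\[
\frac{2}{t}M(S) \geq \E e^{-t|S-\E V|}
\geq \E e^{-tU}\,\E e^{-t|V-\E V|}
\geq e^{-t\sigma}\,\E e^{-tU}.
\]
For $k < n$, the choice $t = 1/\sigma$ gives $M(S) \geq P_k/(2e)$. For
$k = n$ we have $\sigma = 0$, and
$M(S) \geq \frac t2\prod_{j \leq n}(1+t\sqrt{a_j})^{-\gamma}$. This tends
to infinity with $t$ if $n\gamma < 1$.
\end{proof}

\begin{proof}[The upper bound]
Let $k\gamma < 1 \leq (k+1)\gamma$ and $n \geq m = k+1$. Consider the blocks
of indices $B_i = \{(i-1)m+1, \dots, im\}$ for
$1 \leq i \leq N = \lfloor n/m\rfloor$. We trim the last variable of each
block to make the total shape equal to $1$. That is, since
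$0 < 1-k\gamma \leq \gamma$, we may realise $X_{im}$ as $Y_{im}+Z_i$ with
independent $Y_{im} \sim \Gamma(1-k\gamma)$ and
$Z_i \sim \Gamma(m\gamma-1)$, where $Z_i = 0$ if $m\gamma = 1$. For all other
indices put $Y_j = X_j$. Define
\[
\cE_i = \sum_{j \in B_i}Y_j, \qquad
W_i = \frac{1}{\cE_i}\sum_{j \in B_i}\sqrt{a_j}\,Y_j.
\]
Then
\[
S = \sum_{i=1}^N W_i\cE_i+R,
\]
where $R$ collects the terms $\sqrt{a_{im}}Z_i$ and the summands with
$j > Nm$. By (B), the $\cE_i$ are independent standard exponentials,
independent of $(W_1, \dots, W_N, R)$. Conditionally on this vector, $S$ is
log-concave by (A), with variance $D^2 = \sum W_i^2$. By
Lemma \ref{lm:var}, its conditional density is at most $1/D$. Averaging,
\[
M(S) \leq \E\frac1D.
\]

Clearly $D \geq W_1$. Moreover, $W_i$ is an average of the numbers
$\sqrt{a_j}$, $j \in B_i$, so $W_i^2 \geq a_{im}$. As the weights are
nonincreasing and $m\gamma < 1+\gamma < 2$,
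\[
D^2 \geq \sum_{i=1}^N a_{im} \geq \frac1m\sum_{j=m}^n a_j
= \frac{\sigma^2}{m\gamma} \geq \frac{\sigma^2}{2}.
\]
Hence $\sigma+W_1 \leq (1+\sqrt2)D$, and
\[
\frac{M(S)}{1+\sqrt2} \leq \E\frac{1}{\sigma+W_1}
= \frac1\sigma\,\E e^{-W_1\cE_1/\sigma}
\leq \frac1\sigma\,\E e^{-U/\sigma} = P_k.
\]
Here the first equality is obtained by integrating out $\cE_1$, and the last
inequality holds because $W_1\cE_1 = U+\sqrt{a_m}Y_m \geq U$.
\end{proof}

\begin{remark}
For $\gamma = 1/2$ nothing is trimmed. The construction then amounts to
pairing off the underlying Gaussian variables and conditioning on the polar
angle of each pair.
\end{remark}

\subsection{Proof of Theorem \ref{thm:CST}}

If $\gamma \geq 1$, then $S$ is log-concave by (A) and $\Var(S) = \gamma$,
so \eqref{eq:large} is Lemma \ref{lm:var}. Let $0 < \gamma < 1$. For $n = 1$,
all three terms in \eqref{eq:small} are infinite. For $n \geq 2$, take
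$k = 1$, so that $\sigma^2 = \gamma(1-a_1)$ and
\[
P_1 = (1-a_1)^{\frac{\gamma-1}{2}}\cdot
\gamma^{\frac{\gamma-1}{2}}\big(\sigma+\sqrt{a_1}\big)^{-\gamma}.
\]
Since $\gamma \leq \sigma^2+a_1 \leq 1$, we have
$\sqrt\gamma \leq \sigma+\sqrt{a_1} \leq \sqrt2$. Therefore
\[
2^{-1/2}(1-a_1)^{\frac{\gamma-1}{2}} \leq P_1
\leq \gamma^{-1/2}(1-a_1)^{\frac{\gamma-1}{2}}.
\]
The lower bound of Theorem \ref{thm:main} gives the left inequality in
\eqref{eq:small}, as $2\sqrt2e < 8$. If $\gamma \geq \frac12$, then
$\gamma < 1 \leq 2\gamma$, so the upper bound applies with $k = 1$. It gives
the right inequality, as $(1+\sqrt2)\sqrt2 < 4$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:Schur}}

Let $\cE$ be a standard exponential independent of the $X_j$. For
$g \in C^1[0,\infty)$ with bounded derivative,
\begin{equation}\label{eq:parts}
\E(X_j-\gamma)g(X_j) = \gamma\,\E\big[g(X_j+\cE)-g(X_j)\big]
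= \gamma\,\E g'(X_j+\cE).
\end{equation}
The first equality holds because $x$ times the $\Gamma(\gamma)$ density is
$\gamma$ times the $\Gamma(\gamma+1)$ density. The second is integration by
parts in $\cE$. Both steps are standard; Brazitikos, Tang and Tkocz
\cite[Lemma 6 and Section 4.1]{BTT} use them in a closely related way.

Put $Y = c+\sum\sqrt{a_j}(X_j-\gamma)$. On $\Delta$ we have
$Y \geq c-\gamma(n\sum a_j)^{1/2} > 0$, and $\Phi''$ is bounded on every
half-line $[\varepsilon,\infty)$ with $\varepsilon > 0$. So $\Psi$ is
continuous on $\Delta$, and in the interior we may differentiate under the
expectation. By \eqref{eq:parts}, applied with the other variables fixed,
\[
\frac{\partial\Psi}{\partial a_j}
= \frac{1}{2\sqrt{a_j}}\,\E(X_j-\gamma)\Phi'(Y)
= \frac\gamma2\,\E\Phi''\big(Y+\sqrt{a_j}\,\cE\big).
\]
As $\Phi''$ is nonincreasing, $a_i \geq a_j$ implies
$\partial_i\Psi \leq \partial_j\Psi$. For the symmetric function $\Psi$, this
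is the Schur--Ostrowski criterion for Schur-concavity
\cite[Chapter II]{Bh} in the interior of $\Delta$. Continuity extends the
conclusion to all of $\Delta$. \hfill$\square$

\end{document}
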